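\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Universal density of level degeneracies]{Universal density of level degeneracies for Wigner matrices}
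\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of a real symmetric matrix depending on two parameters, or of a complex Hermitian matrix depending on three, typically collide at isolated points. The density of these diabolical and Weyl points was computed for Gaussian matrices by Wilkinson and Austin and by Walker and Wilkinson, and it is expected to be universal. We prove this in the bulk of the spectrum for families spanned by independent Wigner matrices, as a law of large numbers with a polynomial rate which also identifies the shapes of the cones. The entries need no regularity, so random signs are included. The main step is an overcrowding bound for degeneracies, which we obtain by passing to complex parameters.
\end{abstract}

\maketitle

{\footnotesize
\noindent\textit{Keywords:} Diabolical Point, Weyl Point, Universality, Moment Matching, Overcrowding.

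\noindent\textit{2020 Mathematics Subject Classification:} 60B20, 15B52, 81Q50.\par}

\section{Introduction}

Let $W_1,W_2,W_3$ be independent $N\times N$ real symmetric Wigner matrices, and consider the family
\begin{equation}\label{eq:net}
H(x)=x_1W_1+x_2W_2+x_3W_3,\qquad x\in S^2 .
\end{equation}
Matrices with a repeated eigenvalue have codimension two in the real symmetric class ($\beta=1$) and three in the complex Hermitian class ($\beta=2$) \cite{vNW}. In a family with $d=\beta+1$ parameters one thus expects isolated collisions, near which two levels form a double cone. They are called \emph{diabolical points} \cite{BW} for $\beta=1$ and \emph{Weyl points} for $\beta=2$, and they are the sources of geometric phases \cite{Berry}.

For families of Gaussian matrices, Wilkinson and Austin \cite{WA} and Walker and Wilkinson \cite{WW} found that the mean number of such points per unit energy and unit parameter volume is
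\begin{equation}\label{eq:WA}
\frac{\pi}{3}\,n^3v^2\quad(\beta=1),\qquad\qquad \frac{2\sqrt\pi}{3}\,n^4v^3\quad(\beta=2),
\end{equation}
see also \cite{WSW}. Here $n$ is the density of levels, and $v^2$ is the variance of the off-diagonal elements of each derivative $\partial_jH$ in the eigenbasis of $H$. These formulas were put forward as universal laws for complex quantum systems, on the same footing as the Wigner--Dyson statistics.

The theory has remained Gaussian. Breiding, Kozhasov and Lerario \cite{BKL1,BKL2} proved by integral geometry that for GOE matrices the family \eqref{eq:net} has exactly $N(N-1)$ degeneracies on average. A chiral analogue of \eqref{eq:WA} was recently derived by the Kac--Rice method \cite{SKWGG}, and numerical counts for other ensembles appear in \cite{DPP}. For Wigner matrices, gap statistics along one-parameter families were studied in \cite{CES2}. Level crossings at \emph{complex} values of one parameter are considered in \cite{Sha}; these are the zeros of a single polynomial, which makes them a different problem. To our knowledge, the following question has been open for every non-Gaussian entry distribution.

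\smallskip
\noindent\textbf{Question:} Does \eqref{eq:WA} hold for families of Wigner matrices?
\smallskip

\noindent We show that it does throughout the bulk, in both symmetry classes, and for a typical realization. For example, let $W_1,W_2,W_3$ have independent entries $\pm N^{-1/2}$, and let $\B\subset(-2,2)$ be a compact interval. Then
\begin{equation}\label{eq:example}
\frac{1}{N^2}\#\big\{(x,E)\in S^2\times\B:\ \dim\ker(H(x)-E)\ge2\big\}\longrightarrow\frac1{6\pi}\int_\B(4-E^2)^{3/2}\dif E
\end{equation}
in probability. The integral over $[-2,2]$ gives $1$, in agreement with the Gaussian value $N(N-1)$. Theorem~\ref{theo:main} covers general analytic parameter spaces and also determines the distribution of the shapes of the cones.

Two obstacles separate this result from the universality of eigenvalue gaps. First, $H(x)$ and its derivatives are uncorrelated but dependent. In the example above, $H(x)$ even determines $W_1,W_2,W_3$ for generic $x$. Second, the number of degeneracies is a discontinuous function of the matrices, and a rare region with many degeneracies could dominate the count. For discrete entries there is no Kac--Rice formula to exclude this, and it is not even clear that the set in \eqref{eq:example} is finite. The algebraic bound on its isolated points is of order $N^3$. For zeros of one analytic function one would use Jensen's formula, but no such bound holds for systems of equations \cite{CS}.

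We deal with the dependence by a Lindeberg replacement \cite{TV} which substitutes independent Gaussian matrices for the derivatives of $H(x)$. The third order terms are critical, and we gain a factor $N^{-1/2}$ in them by changing the sign of one row. This is a version of the gain from unmatched indices, see e.g.\ \cite{SX}. We also need to transfer events of probability $N^{-D}$ for arbitrary $D$. For distributions with sufficiently rich support this can be done by matching many moments with a Gaussian divisible law \cite{Zha,EK}. To include random signs we match four moments approximately and iterate the comparison, as in \cite{BL,EX}.

The main new ingredient is the overcrowding bound, Theorem~\ref{theo:over}. We surround a given parameter by $L$ small concentric spheres in $\C^d$. If one of them carries no approximate degeneracy, pluripotential theory bounds the number of degeneracies inside it by a power of $\log N$. We then show that the $L$ spheres behave like independent trials. Although the family is essentially linear on this scale, the coupling to neighbouring levels gives the relevant Schur complement a random polynomial component of any prescribed degree. Once overcrowding is excluded, the linearization behind \eqref{eq:WA} can be justified, and the problem reduces to counting small gaps. For this we use the relaxation estimate of Bourgade \cite{Bou}.

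\subsection*{Notations and conventions}
We always assume that $N$ is large. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the model, the test functions and all fixed exponents, but not on $N$ or on the location in parameter and energy. An event has \emph{very high probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\le N^\epsilon Y$ with very high probability for every $\epsilon>0$.

The real vector space of $k\times k$ matrices of symmetry class $\beta$ is denoted by $\Herm_k$. GOE/GUE matrices have off-diagonal variance $1/N$; after multiplication by $\sqrt N$ we call them \emph{standard Gaussian}. We write $\|Y\|_\infty=\max_{i,j}|Y_{ij}|$, and $s_1(Y)\le s_2(Y)$ for the two smallest singular values of $Y$. The semicircle density is $\rho(E)=(2\pi)^{-1}\sqrt{(4-E^2)_+}$, and $\gamma_i$ are its $i/N$-quantiles. Finally, $\vartheta:\R\to[0,1]$ is a fixed smooth function which vanishes on $(-\infty,1/4]$ and equals one on $[3/4,\infty)$.

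\section{Main results}

Fix $\beta\in\{1,2\}$, put $d=\beta+1$, and fix an integer $m>d$. Let $W_1,\dots,W_m\in\Herm_N$ be independent Wigner matrices. That is, the entries of $\sqrt NW_k$ on and above the diagonal are independent copies of $N$-independent random variables $\chi_{k,\mathrm d}$ and $\chi_{k,\mathrm{od}}$, respectively.

\begin{assumption}\label{ass:entries}
The variables $\chi_{k,\mathrm d},\chi_{k,\mathrm{od}}$ are centered and have all moments, with $\E|\chi_{k,\mathrm{od}}|^2=1$ and $\E\chi_{k,\mathrm d}^2>0$. For $\beta=2$, the real and imaginary parts of $\chi_{k,\mathrm{od}}$ are independent and have variance $1/2$.
\end{assumption}

\begin{assumption}\label{ass:M}
The parameter space $\M$ is a closed real analytic manifold of dimension $d$, and $a:\M\to S^{m-1}$ is a real analytic immersion. We equip $\M$ with the induced Riemannian metric.
\end{assumption}

We study the family $H(x)=\sum_ka_k(x)W_k$, with eigenvalues $\lambda_1(x)\le\dots\le\lambda_N(x)$. Besides spheres, this includes periodic families such as $d^{-1/2}\sum_{j\le d}(W_{2j-1}\cos x_j+W_{2j}\sin x_j)$.

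\begin{definition}[Degeneracies]
Let $\mathcal D$ be the set of $p=(x,E)\in\M\times\R$ with $\dim\ker(H(x)-E)\ge2$. If this dimension is two, we define a quadratic form $\Gamma_p$ on $T_x\M$ by $\Gamma_p(v)=\frac N4(\nu_2-\nu_1)^2$, where $\nu_1,\nu_2$ are the eigenvalues of the compression of $\partial_vH(x)$ to the kernel. Otherwise we set $\Gamma_p=0$. We call $p$ \emph{conical} if $\Gamma_p$ is positive definite.
\end{definition}

We regard $\Gamma_p$ as a symmetric $d\times d$ matrix by choosing an orthonormal frame. Let $\Phi$ be a smooth real function of such matrices which is invariant under orthogonal conjugation and bounded together with each of its derivatives. Let $J$ be a $d\times d$ matrix with independent real $\mathcal N(0,1/\beta)$ entries. Throughout, $\B\subset(-2,2)$ is a fixed compact interval.

\begin{theorem}\label{theo:main}
There is an absolute constant $c>0$ such that the following holds under Assumptions~\ref{ass:entries} and~\ref{ass:M}. For any fixed $\Phi$ as above and any fixed smooth real $f$ supported in $\M\times\B$, with probability at least $1-N^{-c}$,
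\begin{equation}\label{eq:main}
\frac{1}{N^{1+d/2}}\sum_{p\in\mathcal D}f(p)\Phi(\Gamma_p)=\frac{\pi\beta}{3}\,\E\big[|\det J|\,\Phi(J^{\mathsf T}J)\big]\int_\M\!\int_\R f(x,E)\rho(E)^{d+1}\,\dif E\,\dif\!\vol(x)+O(N^{-c}).
\end{equation}
The same holds if the sum is restricted to conical degeneracies.
\end{theorem}

Since $\E|\det J|$ equals $1$ for $\beta=1$ and $\pi^{-1/2}$ for $\beta=2$, the choice $\Phi=1$ gives \eqref{eq:WA} with $n=N\rho(E)$ and $v=N^{-1/2}$. Approximating an indicator from above and below yields \eqref{eq:example}. The finiteness of the sum is part of our second result.

\begin{theorem}[No overcrowding]\label{theo:over}
Under Assumptions~\ref{ass:entries} and~\ref{ass:M}, fix $\epsilon>0$. With very high probability, simultaneously for all $x_0\in\M$ and $E_0\in\R$,
\[
\#\big\{(x,E)\in\mathcal D:\ E\in\B,\ \dist(x,x_0)\le N^{-1/2},\ |E-E_0|\le N^{-1}\big\}\le N^\epsilon .
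\]
\end{theorem}

By Theorem~\ref{theo:main}, the average number of degeneracies in such a cell is of order one, so this bound is optimal up to the factor $N^\epsilon$.

\begin{remark}[Spectral edges]
Both theorems are bulk statements, and we do not bound the number of degeneracies near $E=\pm2$. For the total number in \eqref{eq:net} we therefore obtain only the lower bound $(1-o(1))N^2$.
\end{remark}

\section{Proof strategy}

We state the four propositions on which the argument rests, and deduce the theorems from them at the end of Section~\ref{sec:strategy_count}. The propositions are proved in Sections~\ref{sec:comparison}, \ref{sec:over} and~\ref{sec:local}.

\subsection{Local coordinates and a priori bounds}\label{sec:coordinates}
A \emph{tuple} is an element $X=(H,V_1,\dots,V_{m-1})$ of $\Herm_N^m$, and $X_{ab}$ is the vector formed by the $(a,b)$ entries of its components. Given an orthonormal eigenbasis $u_i$ of $H$, with increasing eigenvalues $\lambda_i$, and a reference energy $E_0$, we put
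\[
\Lambda=\diag\big(N(\lambda_i-E_0)\big),\qquad (A_j)_{il}=N\langle u_i,V_ju_l\rangle,\qquad A(\sigma)=\sum_{j\le d}\sigma_jA_j\quad(\sigma\in\C^d).
\]
An orthogonal $m\times m$ matrix $O$ with rows $O_0,\dots,O_{m-1}$ defines the tuple $X^O$ with $H=\sum_kO_{0k}W_k$ and $V_j=N^{-1/2}\sum_kO_{jk}W_k$.

For $x\in\M$ choose $O$ so that $O_0=a(x)$ and $O_1,\dots,O_d$ span the tangent space, and write $X^x=X^O$. The numbers $\sigma_j=\sqrt N\langle a(x'),O_j\rangle/\langle a(x'),a(x)\rangle$, $1\le j\le d$, are coordinates of $x'$ near $x$, and
\[
\frac{H(x')}{\langle a(x'),a(x)\rangle}=H+\sum_{j\le d}\sigma_jV_j+\sum_{j>d}b_j(\sigma)V_j .
\]
By Assumption~\ref{ass:M}, the $b_j$ extend holomorphically to $|\sigma|\le1$ with $|b_j(\sigma)|\lesssim N^{-1/2}|\sigma|^2$. For real $|\sigma|\le1$, the metric is $N^{-1}$ times the Euclidean one up to a relative error $O(1/N)$. Set $\widehat A(\sigma)=A(\sigma)+\sum_{j>d}b_j(\sigma)A_j$. The degeneracies $(x',E)$ near $(x,E_0)$ correspond exactly to the real points $y=(\sigma,e)$ with
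\begin{equation}\label{eq:chart}
\dim\ker\big(\Lambda+\widehat A(\sigma)-e\big)\ge2,\qquad\text{where}\quad e=N(E-E_0)+O(|\sigma|^2).
\end{equation}

\begin{definition}
A random tuple is \emph{admissible} if the vectors $(\sqrt NH_{ab},NV_{1,ab},\dots,NV_{m-1,ab})$, $a\le b$, are independent and centered, their coordinates have $p$-th absolute moments at most $C_p$ for all $p$, and for $a<b$ their covariance in $\R^{\beta m}$ is $\beta^{-1}$ times the identity. The \emph{decoupled} tuple $X^G$ is obtained by keeping $H$ and replacing the $NV_j$ by independent standard Gaussian matrices.
\end{definition}

The constants $C_p$ are fixed so large that the tuples $X^O$, the decoupled tuples and the tuple in Section~\ref{sec:gauss} are admissible. The local semicircle law gives, uniformly over admissible tuples,
\begin{equation}\label{eq:locallaw}
|\lambda_i-\gamma_i|\prec N^{-2/3}\min\{i,N+1-i\}^{-1/3},\qquad \max_{i,a}|u_i(a)|^2\prec N^{-1},
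\end{equation}
see \cite{EYY,BK}, and \cite{HKR} for general diagonal variances. We also need to bound $A_j$. Eigenstate thermalization \cite{CES1} does not apply directly, because $V_j$ depends on $H$.

Fix $0<\xi\le10^{-4}$ and an integer $q\ge3/\xi$. With $G(z)=(H-z)^{-1}$, define
\begin{equation}\label{eq:Q}
Q(X)=N^{-2}\Tr H^2+\sum_{z,a,b}\big|N^{-\xi}G_{ab}(z)\big|^{2q}+\sum_{z,z',j,a,b}\big|N^{-\xi}(G(z)V_jG(z'))_{ab}\big|^{2q},
\end{equation}
where $z,z'$ run over $\{(n+\ii)/N:n\in\mathbf Z,\ |n|\le2N^2\}$. By the \emph{derivatives} of a function of $X$ we always mean its partial derivatives of orders $1$ to $6$ in the real coordinates of the entries.

\begin{proposition}[A priori bounds]\label{prop:apriori}
\emph{(i)} If $Q(X)\le2$, then the derivatives of $Q$ at $X$ are $O(N^{12\xi})$, and for every orthonormal eigenbasis
\begin{equation}\label{eq:regular}
\max_{i,a}N|u_i(a)|^2+\sup_E\#\{i:N|\lambda_i-E|\le1\}+\max_j\|A_j\|_\infty\lesssim N^\xi .
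\end{equation}

\emph{(ii)} We have $Q(X)\le1/2$ with very high probability, uniformly over admissible $X$.

\emph{(iii)} With very high probability, $Q(X^O)\le1$ for all orthogonal $O$. On this event,
\begin{equation}\label{eq:lip}
N|\lambda_i(x)-\lambda_i(x')|\lesssim N^{\xi}\sqrt N\dist(x,x')\qquad\text{for all }i,x,x'.
\end{equation}
\end{proposition}

\subsection{Comparison step}
A function of $X$ is \emph{sign invariant} if it is unchanged when all components are conjugated by the same diagonal matrix with entries $\pm1$. Two admissible tuples \emph{match} if, for all $a\le b$, the mixed moments of $\sqrt NX_{ab}$ and $\sqrt NX'_{ab}$ up to order four differ by $O(N^{-1/2})$. Since $\sqrt NV_{j,ab}$ is of order $N^{-1/2}$, every admissible $X$ matches $X^G$.

\begin{proposition}[Comparison]\label{prop:comp}
Fix $D>0$.

\emph{(i)} Let $F$ be smooth and sign invariant, with derivatives bounded by $K$ and vanishing outside a closed set $\mathcal A$. Let $\mathcal A^+$ consist of the tuples which can be moved into $\mathcal A$ by changing at most two of the $X_{ab}$, $a\le b$, by at most $N^{-1/3}$. If $X$ and $X'$ match, then
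\[
|\E F(X)-\E F(X')|\lesssim KN^{-2/5}\sup_{Y\text{ admissible}}\PP(Y\in\mathcal A^+)+KN^{-D}.
\]

\emph{(ii)} Let $U\ge0$ be smooth and sign invariant, with derivatives bounded by $N^{1/100}$ on $\{U\le2\}$. Then, with suprema over admissible tuples,
\[
\sup_X\PP\big(U(X)>1\big)\le2\sup_X\PP\big(U(X^G)>1/2\big)+N^{-D}.
\]
\end{proposition}

\subsection{Counting step}\label{sec:strategy_count}
The first local statement is an upper bound in a slightly submicroscopic cell.

\begin{proposition}\label{prop:cell}
Fix $\epsilon,D>0$. There is a deterministic $\ell\in[N^{-\epsilon},1]$ such that for each $x\in\M$ and $E_0\in\B$, with probability at least $1-N^{-D}$,
\[
\#\big\{(x',E)\in\mathcal D:\ \sqrt N\dist(x',x)\le\ell/2,\ N|E-E_0|\le\ell\big\}\lesssim(\log N)^{d+1}.
\]
\end{proposition}

The second one is a law of large numbers in the energy variable. Let $\chi\ge0$ be a smooth function on $[0,\infty)$, constant near $0$ and supported in $[0,1]$, with $\int_{\R^d}\chi(|\sigma|)\dif\sigma=1$. For $r=N^{-\gamma}$ put
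\[
Z(x)=\sum_{p=(x',E)\in\mathcal D}\chi\Big(\frac{\sqrt N\dist(x,x')}{r}\Big)f(p)\Phi(\Gamma_p),\qquad
\mathfrak m(x)=\frac{\pi\beta}3\E\big[|\det J|\Phi(J^{\mathsf T}J)\big]\int f(x,E)\rho(E)^{d+1}\dif E .
\]

\begin{proposition}\label{prop:local}
There are absolute constants $\gamma,c_1>0$ and an event $\Xi$ of very high probability such that
\[
\sup_{x\in\M}\E\Big[\mathbf 1_\Xi\Big|\frac{Z(x)}{Nr^d}-\mathfrak m(x)\Big|\Big]\lesssim N^{-c_1}.
\]
The same holds if the sum defining $Z(x)$ is restricted to conical degeneracies.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{theo:over} and~\ref{theo:main}]
Apply Proposition~\ref{prop:cell} with $\epsilon/5$, assuming $\epsilon<1$. Cover $\M\times\B$ by at most $N^4$ of its cells, in such a way that each set in Theorem~\ref{theo:over} meets $O(\ell^{-d-1})$ of them. As $D$ is arbitrary, a union bound proves Theorem~\ref{theo:over}. This theorem may therefore be used in the proof of Proposition~\ref{prop:local}.

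For every $x'$ we have $\int\chi(\sqrt N\dist(x,x')/r)\,\dif\!\vol(x)=r^dN^{-d/2}(1+O(1/N))$. By Theorem~\ref{theo:over}, with very high probability $\M\times\B$ contains $O(N^{1+d/2+\epsilon})$ degeneracies. The left side of \eqref{eq:main} then equals $(Nr^d)^{-1}\int Z\,\dif\!\vol+O(N^{\epsilon-1})$. Proposition~\ref{prop:local}, Fubini's theorem and Markov's inequality give Theorem~\ref{theo:main}.
\end{proof}

\section{Comparison with the decoupled model}\label{sec:comparison}

\subsection{Proof of Proposition~\ref{prop:comp}}
(i) Let $\mathfrak p=K(\sup_Y\PP(Y\in\mathcal A^+)+N^{-D})$. Mixing the entries of admissible tuples, or changing the signs of prescribed entries, preserves admissibility. Every derivative of $F$ below is evaluated at a tuple obtained from an admissible $Y$ by multiplying at most two entries by numbers in $[-1,1]$. Since $Y_{ab}\prec N^{-1/2}$, with very high probability such a derivative is bounded by $K\mathbf 1(Y\in\mathcal A^+)$. Hence its expectation is $O(\mathfrak p)$, and a Taylor remainder of order $n$ has expectation $O(N^{-n/2+1/10}\mathfrak p)$.

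Replace the entries of $X$ by those of $X'$ one at a time. At position $(a,b)$, expand $F$ around the current tuple with this entry set to zero, which we call $Y^0$. For $a=b$, an expansion with third order remainder gives an error $O(N^{-7/5}\mathfrak p)$. For $a<b$ we expand with fifth order remainder. The terms up to order two cancel, and those of orders four and five contribute $O(N^{-12/5}\mathfrak p)$. The third order terms are $O(N^{-2})|\E F_3(Y^0)|$, where $F_3$ is a third derivative of $F$ in the coordinates of $X_{ab}$.

Let $Y^1$ be obtained from $Y^0$ by changing the sign of the off-diagonal entries in row and column $a$. Sign invariance gives $F_3(Y^1)=-F_3(Y^0)$. On the other hand, we can change these signs one at a time. Each change preserves the first two moments of the entry, so it alters $\E F_3$ by $O(N^{-7/5}\mathfrak p)$. Thus $|\E F_3(Y^0)|\lesssim N^{-2/5}\mathfrak p$. Summing over $a\le b$ proves (i).

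(ii) Fix an integer $n>4D+4$, and put $t_j=\frac12+\frac j{2n}$, $\mathfrak p_j=\sup_X\PP(U(X)>t_j)$ and $\mathfrak p^G=\sup_X\PP(U(X^G)>\frac12)$. For $j<n$ apply (i) to $X,X^G$ and $F=\vartheta(2n(U-t_j))$. We may take $K\lesssim N^{6/100}$ and $\mathcal A=\{t_j+\frac1{8n}\le U\le1\}$. A move of size $O(N^{-1/3})$ in two entries, starting in $\mathcal A$, changes $U$ by $o(1)$. Therefore $\mathcal A^+\subset\{U>t_j\}$, and
\[
\mathfrak p_{j+1}\le\mathfrak p^G+N^{-1/4}\mathfrak p_j+N^{-D-1}.
\]
Iterating $n$ times proves (ii).\qed

\subsection{Proof of Proposition~\ref{prop:apriori}}
(i) If $Q\le2$, all entries of $G(z)$ and $G(z)V_jG(z')$ in \eqref{eq:Q} are $O(N^\xi)$. An $n$-th derivative of such an entry is a bounded combination of products of $n+1$ of them. There are $O(N^6)$ terms $|w|^{2q}$ in \eqref{eq:Q}, so H\"older's inequality gives $\sum|w|^{2q-n}\lesssim N^{3n/q}\le N^{n\xi}$. The $n$-th derivatives of $Q$ are therefore $O(N^{2n\xi})$.

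Since $\|H\|\le\sqrt2N$, each eigenvalue is within $2/N$ of one of the points $z$. The first two bounds in \eqref{eq:regular} follow from $\Im G_{aa}(z)\lesssim N^\xi$. For $z,z'$ closest to $\lambda_i,\lambda_l$ we have $N|(A_j)_{il}|\lesssim\|G(z)V_jG(z')\|_{\mathrm{HS}}\lesssim N^{1+\xi}$, which is the third.

(ii) For a decoupled tuple the $A_j$ are standard Gaussian, so $\|A_j\|_\infty\prec1$. By \eqref{eq:locallaw}, $\sum_i|\lambda_i-z|^{-1}\prec N$. The spectral decomposition shows that all entries of $G(z)$ and $G(z)V_jG(z')$ are $\prec1$. Hence $Q(X^G)\le1/4$ with very high probability. Now apply Proposition~\ref{prop:comp}(ii) to $U=2Q$.

(iii) If $\|W_k\|\le3$ for all $k$, then $O\mapsto Q(X^O)$ has a polynomially bounded Lipschitz constant. The first claim follows from (ii) and a union bound over a net. Along a unit speed curve in $\M$, a one-sided derivative of $\lambda_i$ equals $\langle u,\dot Hu\rangle$ for a suitable unit eigenvector $u$. Here $\dot H=\sqrt NV_1$ for some $X^O$, so \eqref{eq:regular} gives \eqref{eq:lip}.\qed

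\section{Reduction to a cluster of eigenvalues}

The next two lemmas are deterministic. In both, we assume that each unit interval contains $O(N^\xi)$ of the $\Lambda_i$, and $Y$ is an arbitrary complex $N\times N$ matrix.

Let $\omega\le N^{-10\xi}$, and let $I$ be a set of $k=O(1)$ indices such that $|\Lambda_i|\le\omega$ for $i\in I$ and $|\Lambda_i|\ge\omega$ otherwise. Let $\iota:\C^I\to\C^N$ be the inclusion, and define
\[
G_0=\diag\big(\mathbf 1_{i\notin I}\Lambda_i^{-1}\big),\qquad\Psi(Y)=(1+G_0Y)^{-1}\iota,\qquad\mathcal S(Y)=\Lambda_{II}+\iota^*Y\Psi(Y).
\]
Thus $\mathcal S(Y)$ is the Schur complement of $\Lambda+Y$ onto $I$, and $\iota^*\Psi=1$.

\begin{lemma}\label{lem:schur}
The maps $\Psi,\mathcal S$ are holomorphic for $\|Y\|_\infty\le\omega^3$, and there the following holds.

\emph{(i)} The columns of $\Psi(Y)-\iota$ have $\ell^1$ norm $O(\omega^{-3/2}\|Y\|_\infty)$. The differential of $\mathcal S$ is
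\begin{equation}\label{eq:dS}
\dif\mathcal S(Y)[Y']=\Psi(Y^*)^*Y'\Psi(Y)=Y'_{II}+O\big(\omega^{-3/2}\|Y\|_\infty\|Y'\|_\infty\big).
\end{equation}

\emph{(ii)} The kernels of $\Lambda+Y$ and $\mathcal S(Y)$ have equal dimension, and $\min\{s_2(\Lambda+Y),\omega\}\sim\min\{s_2(\mathcal S(Y)),\omega\}$, where $s_2(\mathcal S)=\infty$ if $k\le1$.
\end{lemma}

\begin{proof}
We have $\Tr|G_0|\lesssim N^\xi(\omega^{-1}+\log N)\ll\omega^{-3/2}$. Both the $\ell^1\to\ell^1$ norm of $G_0Y$ and the Hilbert--Schmidt norm of $|G_0|^{1/2}Y|G_0|^{1/2}$ are at most $\|Y\|_\infty\Tr|G_0|$. The first bound gives (i) by a Neumann series. The second shows that the block of $\Lambda+Y$ on $I^c$ has no singular value below $\omega/2$. Block elimination writes $\Lambda+Y$ as the direct sum of $\mathcal S(Y)$ and this block, multiplied on both sides by triangular matrices which are $o(1)$-close to the identity by (i). This proves (ii).
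\end{proof}

Approximate degeneracies are detected by the smooth function
\[
\varphi_\delta(Y)=\Tr\frac{\delta^2}{(\Lambda+Y)^*(\Lambda+Y)+\delta^2}.
\]

\begin{lemma}\label{lem:phi}
Let $\delta\le N^{-2\xi}$ and $\|Y\|_\infty\le N^{-3\xi}$. If $s_2(\Lambda+Y)\le\delta/4$, then $\varphi_\delta(Y)>7/4$. If $\varphi_\delta(Y)\ge5/4$, then $s_2(\Lambda+Y)\lesssim N^\xi\delta$. The $n$-th real differential of $\varphi_\delta$ has norm $O(N^{2(n+1)\xi}\delta^{-n})$ with respect to $\|\cdot\|_\infty$.
\end{lemma}

\begin{proof}
The first claim is immediate. Write $[Y]=\big(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\big)$ and $\mathcal R_\delta=([\Lambda+Y]-\ii\delta)^{-1}$, so that $\varphi_\delta=\frac\delta2\Im\Tr\mathcal R_\delta$. The diagonal matrix $B=(1+|[\Lambda]|)^{-1/2}$ satisfies $\Tr B^2\le N^{2\xi}$, whence $\|B[Y']B\|\le N^{2\xi}\|Y'\|_\infty$ for all $Y'$. A Neumann series gives $\|B^{-1}\mathcal R_1B^{-1}\|\le2$. From the identity $\mathcal R_\delta=\mathcal R_1+w\mathcal R_1^2+w^2\mathcal R_1\mathcal R_\delta\mathcal R_1$, with $w=\ii(\delta-1)$, we get $\|B^{-1}\mathcal R_\delta B^{-1}\|\lesssim\delta^{-1}$. Inserting these bounds in $\Tr\mathcal R_\delta[Y_1]\mathcal R_\delta\cdots[Y_n]\mathcal R_\delta$ proves the last claim. Finally $\varphi_1\lesssim N^{2\xi}$ and $\varphi_\delta\le1+\delta^2(1+s_2^{-2})\varphi_1$, which gives the second.
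\end{proof}

Under \eqref{eq:regular}, a unit change of one entry of $H$ or $V_j$ changes $\Lambda$ or $A_j$, written in the frozen eigenbasis, by a matrix with $\|\cdot\|_\infty\lesssim N^\xi$. This converts the two lemmas into bounds on derivatives in the entries. We also need that clusters have bounded size. The short proof is in Appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:cluster}
For fixed $\kappa\in(0,1/4)$ and $D>0$ there is $k_0$ such that $\PP(\#\{i:|\Lambda_i|\le N^{-\kappa}\}>k_0)\le N^{-D}$, uniformly over admissible tuples and $E_0\in\R$.
\end{lemma}

\section{Overcrowding: proof of Proposition~\ref{prop:cell}}\label{sec:over}

We use two facts from complex geometry, which are proved in Appendix~\ref{app:complex}.

\begin{lemma}[Counting zeros]\label{lem:zeros}
Let $\Omega$ be the open unit ball of a norm on $\C^n$, and let $F$ be a vector-valued holomorphic map on a neighbourhood of $2\overline\Omega$. If $|F|\le1$ on $2\overline\Omega$ and $|F|\ge\exp(-t)$ on $\partial\Omega$, then $F$ has at most $(2t+4)^n$ zeros in $\Omega$.
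\end{lemma}

\begin{lemma}[Volume of tubes]\label{lem:tube}
Let $\mathcal Z\subset\C^M$ be a fixed irreducible algebraic variety of codimension $n$. For $z_0\in\C^M$ and $0<\tau,\Delta\lesssim1$, the set of $(z,z')\in[-1,1]^{2M}$ with $\dist(z_0+z+\ii\tau z',\mathcal Z)\le\Delta$ has Lebesgue measure $O((\Delta^2/\tau)^n)$, uniformly in $z_0$.
\end{lemma}

\subsection{Reduction to a Gaussian estimate}
Put $\delta=N^{-1/10000}$, fix an integer $L$ with $\delta^{L/2}\le N^{-D-1}$, and let $\mu=2L$. For a small $\kappa>0$ set
\[
\omega=N^{-\kappa},\qquad\xi=\kappa/100,\qquad\ell=\omega^{7\mu+10},\qquad h=\delta\omega,\qquad R_l=(1+l/L)\ell\quad(1\le l\le L).
\]
All powers $\omega^{-C}$ in this section have exponents depending only on $L$. We choose $\kappa$ so small that they are at most $\delta^{-1/4}$, and that $\ell\ge N^{-\epsilon}$. We then take $k_0$ from Lemma~\ref{lem:cluster} with $D+1$ in place of $D$. This order is consistent because $k_0$ affects only implicit constants, powers of $\log N$ and events of very high probability.

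Let $I=\{i:|\Lambda_i|\le\omega\}$ and $k=|I|$. If $k\le k_0$ and \eqref{eq:regular} holds, then
\[
S(y)=\mathcal S(A(\sigma)-e),\qquad\psi(y)=\Psi(A(\sigma)-e),\qquad y=(\sigma,e)\in\C^{d+1},
\]
are holomorphic for $|y|\le\omega^4$. There $\|\psi\|\le2$, and $S$ is $O(N^\xi)$-Lipschitz by \eqref{eq:dS}.

Let $\mathcal N_l$ be the set of points $y$ of the shifted lattice $h(\mathbf Z+\frac12)^{2d+2}\subset\C^{d+1}$ with
\[
\big||\sigma|-R_l\big|\le2h,\qquad|e|\le\ell/\omega,\qquad|\Im e|\le|\Im\sigma|/\omega .
\]
Note that $|\Im\sigma|\ge h/2$ on this lattice. Counting the choices of $\Im\sigma,\Re\sigma,\Im e,\Re e$ in this order gives
\begin{equation}\label{eq:netsize}
\#\{y\in\mathcal N_l:|\Im\sigma|\sim v\}\lesssim\Big(\frac vh\Big)^d h^{1-d}\,\frac{v}{\omega h}\,\frac1h=\omega^{-1}v^{d+1}h^{-2d-1}.
\end{equation}
In particular $|\mathcal N_l|\le\delta^{-8}$. Define the smooth, sign invariant function
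\[
T(X)=\prod_{l=1}^L\vartheta\Big(\sum_{y\in\mathcal N_l}\vartheta\big(\varphi_\delta(A(\sigma)-e)-1\big)\Big).
\]

\begin{lemma}\label{lem:gauss}
Uniformly over admissible $X$ and $E_0\in\B$, we have $\PP(T(X^G)>0)\lesssim N^{-D-1}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
By Lemma~\ref{lem:phi}, the derivatives of $T$ are $O(\delta^{-60})$ on $\{Q\le2\}$. So Proposition~\ref{prop:comp}(ii) applies to $U=Q+2T$. Together with Lemmas~\ref{lem:cluster} and~\ref{lem:gauss}, it shows that with probability at least $1-N^{-D}$ the tuple $X^x$ satisfies $Q\le1$, $T<1$ and $k\le k_0$. We work on this event, and assume $k\ge2$, since otherwise there is nothing to count by Lemma~\ref{lem:schur}(ii).

As $T<1$, there is an $l$ such that $\varphi_\delta<7/4$ on $\mathcal N_l$. We claim that
\begin{equation}\label{eq:cylinder}
s_2(S(y))>h\qquad\text{if }|\sigma|=R_l\text{ and }|e|\le\ell/(2\omega).
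\end{equation}
Suppose that this fails at $y$, and let $y'=(\sigma',e')$ be a nearest lattice point. Then $s_2(S(y'))\lesssim N^\xi h\ll\delta$. The inverse of $S(\Re\sigma',e')$ is a block of the resolvent of a Hermitian matrix at $e'$. Hence
\[
|\Im e'|\le s_1\big(S(\Re\sigma',e')\big)\lesssim N^\xi(h+|\Im\sigma'|)\ll|\Im\sigma'|/\omega,
\]
so $y'\in\mathcal N_l$. Lemmas~\ref{lem:schur}(ii) and~\ref{lem:phi} give $\varphi_\delta>7/4$ at $y'$, a contradiction.

Choose $R_0\in[\ell/(4\omega),\ell/(2\omega)]$ at distance $\gtrsim\ell/\omega$ from all $|\Lambda_i|$, $i\in I$. For $|\sigma|\le R_l$ we have $S(y)=\Lambda_{II}-e+O(N^\xi\ell)$, so $s_1(S(y))>h$ if also $|e|=R_0$. Thus $s_2(S)>h$ on the whole boundary of $\Omega=\{|\sigma|<R_l,\ |e|<R_0\}$.

The map $\widehat S(y)=\mathcal S(\widehat A(\sigma)-e)$ differs from $S$ by $O(N^{\xi-1/2})\ll h$. Its adjugate matrix $F$ vanishes exactly where \eqref{eq:chart} holds. Moreover $|F|\le1$ on $2\overline\Omega$, and $|F|\ge s_2(\widehat S)^{k-1}\ge(h/2)^{k-1}$ on $\partial\Omega$. By Lemma~\ref{lem:zeros}, $F$ has $O((\log N)^{d+1})$ zeros in $\Omega$. This domain contains the cell in the proposition.
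\end{proof}

\subsection{Polynomial perturbations of the Schur complement}
We now consider a decoupled tuple and condition on $H$. By \eqref{eq:locallaw} and Lemma~\ref{lem:cluster}, we may assume that each unit interval contains $O(N^\xi)$ of the $\Lambda_i$, that $k\le k_0$, and that
\begin{equation}\label{eq:many}
\text{at least }\omega^{-1/2}\text{ diagonal entries of }G_0\text{ have modulus at least }\omega .
\end{equation}
The last property uses $E_0\in\B$. The matrices $A_1,\dots,A_d$ are independent and standard Gaussian.

Let $\mathcal P$ be the space of polynomials in $\sigma$ of degree at most $\mu$ which vanish at $0$ and have coefficients in $\Herm_k$, with the Euclidean norm of the coefficients. In view of \eqref{eq:dS}, the next lemma says that each $P\in\mathcal P$ is approximately a first order variation of $S$.

\begin{lemma}\label{lem:poly}
With very high probability there is a linear map $P\mapsto(Y_j[P])_{j\le d}\in\Herm_N^d$, depending measurably on $A_1,\dots,A_d$, such that $\|Y_j[P]\|_{\mathrm{HS}}\lesssim\omega^{-2\mu}|P|$ and
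\begin{equation}\label{eq:poly}
\psi(\bar y)^*\Big(\sum_j\sigma_jY_j[P]\Big)\psi(y)=\ell^\mu\big(P(\sigma/\ell)+O(\omega^{10}|P|)\big),\qquad|y|\le3\ell/\omega .
\end{equation}
\end{lemma}

\begin{proof}
In this proof, vectors and subspaces are real if $\beta=1$, and $\mathbf e_j$ are the unit multi-indices. Expand $\psi(y)=\sum_{\alpha,p}\psi_{\alpha,p}\sigma^\alpha e^p$. With very high probability $\|A_j\|_\infty\le N^\xi$, and then $\|\psi_{\alpha,p}\|\lesssim\omega^{-4(|\alpha|+p)}$ for bounded $\alpha,p$. The equation $\psi=\iota-G_0(A(\sigma)-e)\psi$ gives $\psi(0,e)=\iota$ and
\begin{equation}\label{eq:rec}
\psi_{\alpha,p}=-\sum_{p'=0}^p\ \sum_{j:\alpha_j>0}G_0^{p'+1}A_j\psi_{\alpha-\mathbf e_j,p-p'}\qquad(\alpha\ne0).
\end{equation}
Define subspaces of bounded dimension by
\[
\K_{-1}=\{0\},\qquad\K_0=\operatorname{ran}\iota,\qquad\K_{n+1}=\K_n+\sum_{j\le d}\sum_{p=1}^{\mu+1}G_0^pA_j\K_n .
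\]
For $p\le\mu$ the columns of $\psi_{\alpha,p}$ lie in $\K_{|\alpha|}$. We claim that with very high probability, for $0\le n<\mu$ and all families $c=(c_\alpha)_{|\alpha|=n}$ of $k$-vectors,
\begin{equation}\label{eq:indep}
\dist\Big(\sum_{|\alpha|=n}\psi_{\alpha,0}c_\alpha,\ \K_{n-1}\Big)\ge\omega^{2n}|c| .
\end{equation}

This is clear for $n=0$. To pass from $n$ to $n+1$ we use Gaussian conditioning, as in \cite{Bol}. Reveal the restrictions of all $A_j$ to $\K_0,\dots,\K_{n-1}$ in turn. Each subspace is known before it is used, so the compressions of the $A_j$ to $\K_{n-1}^\perp$ remain independent and standard Gaussian. The revealed data determine $\K_n$ and the $\psi_{\alpha,0}$ with $|\alpha|\le n$. For a fixed unit family $c$, \eqref{eq:rec} gives
\begin{equation}\label{eq:step}
\sum_{|\alpha|=n+1}\psi_{\alpha,0}c_\alpha=-G_0\sum_jA_jv_j,\qquad v_j=\sum_{|\alpha|=n}\psi_{\alpha,0}c_{\alpha+\mathbf e_j}.
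\end{equation}
By induction, $\dist(v_j,\K_{n-1})\ge d^{-1/2}\omega^{2n}$ for some $j$. The conditional covariance of the Gaussian vector $\sum_jA_jv_j$ is thus $\gtrsim\omega^{4n}$ times the projection onto $\K_n^\perp$. By \eqref{eq:many}, the projection of \eqref{eq:step} onto $\K_n^\perp$ has a covariance with at least $\omega^{-1/2}-O(1)$ eigenvalues $\gtrsim\omega^{4n+2}$. Its norm exceeds $2\omega^{2n+2}$ except with probability at most $\exp(-\omega^{-1/2})$. A union bound over a net of polynomial size in the unit sphere of $c$ proves \eqref{eq:indep}.

By \eqref{eq:indep}, for $|\alpha|=n<\mu$ there are $N\times k$ matrices $w_\alpha$ with columns in $\K_{n-1}^\perp$, such that $\|w_\alpha\|\le\omega^{-2n}$ and $w_\alpha^*\psi_{\alpha',0}=\mathbf 1_{\alpha=\alpha'}\cdot1$ for $|\alpha'|=n$. All other Taylor coefficients of total degree at most $n$ have columns in $\K_{n-1}$. Hence
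\[
w_\alpha^*\psi(y)=\sigma^\alpha\cdot1+O\big(\omega^{-2n}(|y|/\omega^4)^{n+1}\big).
\]
Write each nonconstant monomial in one fixed way as $\sigma_j\sigma^\alpha$. For $P=\sigma_j\sigma^\alpha B$ with $B\in\Herm_k$ and $|\alpha|=n$, put
\[
Y_j[P]=\tfrac12\ell^{\mu-n-1}(w_\alpha B\iota^*+\iota Bw_\alpha^*),\qquad Y_{j'}[P]=0\quad(j'\ne j),
\]
and extend linearly. Since $\iota^*\psi=1$, the left side of \eqref{eq:poly} equals $\ell^\mu P(\sigma/\ell)+O(\ell^{\mu+1}\omega^{-7\mu}|P|)$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gauss}}
By Lemmas~\ref{lem:schur}(ii) and~\ref{lem:phi}, we may assume $k\ge2$, and it suffices to bound the probability that there are $y_l=(\sigma^{(l)},e^{(l)})\in\mathcal N_l$ with
\begin{equation}\label{eq:bad}
s_2(S(y_l))\le\delta/\omega,\qquad l=1,\dots,L .
\end{equation}

\smallskip
\noindent\underline{A Gaussian polynomial inside $S$.} Let $\nu=\ell^{\mu+1}$, and write $A_j=\sqrt{1-\nu^2}A_j'+\nu A_j''$ with independent standard Gaussian matrices. Construct $Y[\cdot]$ from $A'$. The map $\omega^{2\mu+1}Y[\cdot]$ has norm $O(\omega)$. Conditionally on $A'$, we can therefore realize
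\[
A_j''=A_j'''+\omega^{2\mu+1}Y_j[P],
\]
where $P$ is a standard Gaussian vector in $\mathcal P$, and $A'''$ is an independent centered Gaussian family whose covariance is dominated by that of $A''$. With very high probability $\|A'_j\|_\infty,\|A_j'''\|_\infty\le N^\xi$ and $|P|\le\log N$. We condition on such $A',A'''$ and restrict $P$ to this ball.

Then $\|A_j-A_j'\|_\infty\lesssim\nu N^\xi$. For $|y|\le3\ell/\omega$, Cauchy's estimate for $\Psi$ shows that the maps $\psi$ built from $A$ and from $A'$ differ by $O(\nu)$. Put $\zeta=\nu\omega^{2\mu+1}\ell^\mu$. Differentiating in $P$ and using \eqref{eq:dS}, \eqref{eq:poly} and $\nu\omega^{-2\mu}\le\ell^\mu\omega^{10}$, we find
\begin{equation}\label{eq:noise}
\zeta^{-1}S(y)=S_0(y)+P(\sigma/\ell)+\mathcal E_P(y),\qquad|y|\le3\ell/\omega .
\end{equation}
Here $S_0$ does not depend on $P$, and $P\mapsto\mathcal E_P$ is $O(\omega^{10})$-Lipschitz in the supremum norm. The function $\mathcal E_P$ is holomorphic, and $\mathcal E_P(\bar y)=\mathcal E_P(y)^*$.

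\smallskip
\noindent\underline{Fixed points $y_l$.} Put $\tau_l=|\Im\sigma^{(l)}|/\ell$, and write $\zeta^{-1}S(y_l)=B_l+\ii\tau_lB_l'$ with $B_l,B_l'\in\Herm_k$. The contribution of $P(\sigma/\ell)$ to $(B_l,B_l')_{l\le L}$ is a linear map $\mathcal L:\mathcal P\to\Herm_k^{2L}$.

The map $\mathcal L$ is onto, because a polynomial of degree $2L$ can take arbitrary values at the $2L+1$ distinct points $0$, $\sigma^{(l)}/\ell$, $\bar\sigma^{(l)}/\ell$. If $\tau_l\to0$ and the direction of $\Im\sigma^{(l)}$ converges, a conjugate pair of values turns into a value and a directional derivative. By Hermite interpolation along a generic real linear form, the limiting map is still onto. Points with different $l$ stay apart because their norms do. By compactness, $\mathcal L$ has a uniformly bounded right inverse.

Since $|\Im y_l|\lesssim\tau_l\ell/\omega$, Cauchy's estimate shows that the contribution of $\mathcal E_P$ to $(B_l,B_l')$ is $O(\omega^{10})$-Lipschitz in $P$. So $P\mapsto(B_l,B_l')_l$ is uniformly bi-Lipschitz on each affine slice orthogonal to $\ker\mathcal L$. By Fubini's theorem, the law of $(B_l,B_l')_l$ on $\{|P|\le\log N\}$ has a bounded density. It is supported in a ball of radius $O(\log N)$.

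Let $\mathcal Z$ be the variety of matrices of corank at least two in the complexification of $\Herm_k$, that is, among complex symmetric matrices for $\beta=1$ and among all matrices for $\beta=2$. It is irreducible of codimension $d+1$. By the Takagi or singular value decomposition, \eqref{eq:bad} places $B_l+\ii\tau_lB_l'$ within $\Delta=2\delta/(\omega\zeta)$ of $\mathcal Z$. By Lemma~\ref{lem:tube}, the probability of \eqref{eq:bad} for the given points is at most
\[
(\log N)^{O(1)}\prod_{l=1}^L\big(\Delta^2/\tau_l\big)^{d+1}.
\]

\noindent\underline{Union bound.} Summing over dyadic values of $|\Im\sigma|$ with \eqref{eq:netsize}, we get
\[
\sum_{y_l\in\mathcal N_l}\big(\Delta^2/\tau_l\big)^{d+1}\lesssim\omega^{-1}h^{-2d-1}\Delta^{2d+2}\log N\le\omega^{-C}\delta\le\delta^{3/4}.
\]
The total probability is at most $(\log N)^{O(1)}\delta^{3L/4}\le N^{-D-1}$.\qed

\section{The local count: proof of Proposition~\ref{prop:local}}\label{sec:local}

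Let $r=N^{-\gamma}$, where $\gamma\le1/20$ is fixed in Section~\ref{sec:transfer}. In this section
\[
\omega=r^{1/100},\qquad\eta=r^2,\qquad\xi=\gamma/10^4 .
\]
Let $\Xi$ be the intersection of the events in Theorem~\ref{theo:over} (with $\epsilon=\xi$) and Proposition~\ref{prop:apriori}(iii) with the event that $|\lambda_i(x)-\gamma_i|\le N^{-1/2}$ for all $i,x$. The last one has very high probability by \eqref{eq:locallaw}, \eqref{eq:lip} and a union bound over a net. Sums over $i$ run over $\alpha N\le i\le(1-\alpha)N$, with $\alpha>0$ so small that these $\gamma_i$ span a neighbourhood of $\B$. We fix $x\in\M$.

\subsection{Linearization}
For a tuple $X$ let $g_i=N(\lambda_{i+1}-\lambda_i)$. Let $J_i$ be the $d\times d$ matrix whose $j$-th column consists of the first $d$ of the numbers
\[
\tfrac12\big((A_j)_{i+1,i+1}-(A_j)_{ii}\big),\qquad\Re(A_j)_{i,i+1},\qquad\Im(A_j)_{i,i+1}.
\]
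First order perturbation theory predicts a degeneracy at $\sigma^i=-\frac12g_iJ_i^{-1}\mathbf e_1$. The quantities $\sigma^i$, $J_i^{\mathsf T}J_i$ and $|\det J_i|$ do not depend on the phases of $u_i,u_{i+1}$. Introduce the cutoffs
\begin{gather*}
\Theta_i=\prod_{j=i-1}^{i+2}\Big[1-\vartheta\Big(\sum_{l\ne j}\frac{\eta^2}{N^2(\lambda_l-\lambda_j)^2+\eta^2}\Big)\Big],\qquad
\theta_i=1-\vartheta\Big(\frac{g_i}{4N^{2\xi}r}\Big),\\
\Pi_i=\Theta_i\,\vartheta(g_{i-1}/\omega)\,\vartheta(g_{i+1}/\omega)\,\vartheta(|\det J_i|/\omega),
\end{gather*}
and the sign invariant observables
\[
\widetilde Z(X)=\sum_i\Pi_i\,f(x,\lambda_i)\,\Phi(J_i^{\mathsf T}J_i)\,\chi(|\sigma^i|/r),\qquad
\Upsilon(X)=\sum_i\big[1-\Theta_i+(\Theta_i-\Pi_i+\omega\Theta_i)\theta_i\big].
\]

\begin{lemma}\label{lem:linear}
On $\Xi$ we have $|Z(x)-\widetilde Z(X^x)|\lesssim N^\xi\Upsilon(X^x)$. This remains true if $Z(x)$ is restricted to conical degeneracies.
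\end{lemma}

\begin{proof}
Label a degeneracy $(x',E)$ by the least $i$ with $\lambda_i(x')=E$. We compare the contributions of each label to $Z$ and $\widetilde Z$. If $g_i>N^{2\xi}r$, both vanish, by \eqref{eq:lip} and because $g_i=2|J_i\sigma^i|\lesssim N^\xi|\sigma^i|$. So let $g_i\le N^{2\xi}r$. Then the $i$-th term of $\Upsilon$ is at least $1-\Pi_i+\omega\Pi_i$. If $\Pi_i=0$, it suffices to note that the label $i$ contributes $O(N^\xi)$ to $Z(x)$, by \eqref{eq:lip} and Theorem~\ref{theo:over}.

Suppose that $\Pi_i>0$, so that $g_{i\pm1}\ge\omega/4$ and $|\det J_i|\ge\omega/4$. Apply Lemma~\ref{lem:schur} with $\omega/4$, $I=\{i,i+1\}$ and $E_0=(\lambda_i+\lambda_{i+1})/2$. On the real ball $|y|\le r^{1/2}$, the map $\widehat S(y)=\mathcal S(\widehat A(\sigma)-e)$ takes values in $\Herm_2\cong\R^{d+1}$ and satisfies
\[
\widehat S(0)=\Lambda_{II},\qquad\dif\widehat S(y)=\mathcal L_0+O(\omega^{-2}|y|),\qquad\mathcal L_0(\sigma,e)=A(\sigma)_{II}-e .
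\]
We have $\|\mathcal L_0^{-1}\|\lesssim N^{3\xi}/\omega\ll\omega^{-2}$, so $\widehat S$ is injective on this ball. The point $y_0=-\mathcal L_0^{-1}\Lambda_{II}$ has $\sigma$-component $\sigma^i$ and norm at most $\omega^{-3}r$. By the contraction principle, $\widehat S$ has a zero $y_*=y_0+O(\omega^{-10}r^2)$.

By \eqref{eq:lip}, the corresponding degeneracy $p$ has label $i$, and any degeneracy with label $i$ contributing to $Z(x)$ lies in the ball, so it equals $p$. Its eigenspace is spanned by the columns of $\Psi$, which are $O(\omega^{-5}r)$-close in $\ell^1$ to those of $\iota$. Hence $p$ is conical and $\Gamma_p=J_i^{\mathsf T}J_i+O(\omega)$. The label $i$ thus contributes $f(x,\lambda_i)\Phi(J_i^{\mathsf T}J_i)\chi(|\sigma^i|/r)+O(\omega)$ to $Z(x)$. This differs from its contribution to $\widetilde Z$ by $O(1-\Pi_i+\omega\Pi_i)$.
\end{proof}

\subsection{The Gaussian divisible model}\label{sec:gauss}
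By Richter's theorem \cite{Ric}, any finite number of moments of a real random variable is shared by a finitely supported one. As in the moment matching argument of \cite{EK}, we use this to pass to bounded entries. Let $W_k^\circ$ be independent Wigner matrices whose entries have bounded laws and the same moments up to order four as those of $W_k$, treating real and imaginary parts separately. Let $X'$ be the decoupled tuple with first component
\[
H'=\mathrm e^{-t/2}\sum_ka_k(x)W_k^\circ+\sqrt{1-\mathrm e^{-t}}\,W^G,\qquad t=N^{-1/2},
\]
where $W^G$ is an independent GOE/GUE matrix. Then $X'$ matches $X^x$.

We use two known results. The first is \cite[Corollary~3.2]{Bou}. Let $W$ be a generalized Wigner matrix with subexponential entries: the variances are of order $1/N$ with unit row sums, and for $\beta=2$ the real and imaginary parts are independent with comparable variances. For $N^{-1+\epsilon}\le t\le1$, the spectrum of $\mathrm e^{-t/2}W+\sqrt{1-\mathrm e^{-t}}W^G$ can be coupled with a GOE/GUE spectrum $(\lambda_i^G)$ so that all corresponding bulk gaps differ by $\prec(N^2t)^{-1}$. Our $H'$ is $1+O(1/N)$ times such a matrix, with a comparable value of $t$. Therefore
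\begin{equation}\label{eq:coupling}
|g_i-g_i^G|\prec N^{-1/2},\qquad g_i^G=N(\lambda^G_{i+1}-\lambda_i^G).
\end{equation}

Second, the correlation functions of GOE/GUE, rescaled to unit density at a bulk energy, differ from their limits $\mathsf R_n$ by $O(N^{-1/2})$, locally uniformly in the energy and the arguments. This follows from the Plancherel--Rotach asymptotics and the kernel formulas in \cite{Meh}. For GOE with even $N$ it is stated in \cite[Theorem~3]{KS}; the additional term in the kernel for odd $N$ has relative size $O(N^{-1/2})$. The limits satisfy
\begin{equation}\label{eq:R2}
\mathsf R_2(0,u)=\frac{\beta\pi^2}6|u|^\beta\big(1+O(|u|)\big),\qquad \mathsf R_3(0,u,v)\lesssim|u|^\beta\qquad(|u|,|v|\le2).
\end{equation}
Consequently, for $N^{-1/10}\le u\le v\le1$,
\begin{equation}\label{eq:smallgaps}
\E\#\{i:g_i^G\le u\}\lesssim Nu^d,\qquad\E\#\{i:g_i^G\le u,\ \min(g_{i-1}^G,g_{i+1}^G)\le v\}\lesssim Nu^dv .
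\end{equation}

\begin{lemma}\label{lem:model}
We have $\E\Upsilon(X')+\E|\widetilde Z(X')-Nr^d\mathfrak m(x)|\lesssim N^{1+6\xi}r^d\omega$.
\end{lemma}

\begin{proof}
Both observables are $O(N)$, so we may assume \eqref{eq:regular}. Conditionally on $H'$, each $J_i$ has the law of $J$, and $J_i,J_{i'}$ are independent for $|i-i'|\ge2$. Also $\PP(|\det J|\le\omega)\lesssim\omega$. If $\Theta_i\ne1$, then one of $g_{i-2},\dots,g_{i+2}$ is $O(N^\xi\eta)$, by Lemma~\ref{lem:phi}. If $\Theta_i\ne\Pi_i$, then one of $g_{i-1},g_{i+1},|\det J_i|$ is below $\omega$. So \eqref{eq:coupling} and \eqref{eq:smallgaps} give the bound on $\E\Upsilon$.

Removing the factors $\Pi_i$ from $\widetilde Z$ costs $O(\Upsilon)$. The resulting sum has conditional variance $O(N)$ and conditional mean $\sum_if(x,\lambda_i)\mathfrak h(g_i/r)$, where
\[
\mathfrak h(u)=\E\big[\Phi(J^{\mathsf T}J)\,\chi\big(\tfrac u2|J^{-1}\mathbf e_1|\big)\big].
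\]
The number $|J^{-1}\mathbf e_1|^{-1}$ is the distance from the first row of $J$ to the span of the others, so it is distributed as $|\mathcal N(0,1/\beta)|$. Since $\chi$ is constant near zero, it follows that $|\mathfrak h(u)|+|\mathfrak h'(u)|\lesssim\exp(-u^2/10)$. By \eqref{eq:locallaw} and \eqref{eq:coupling}, the conditional mean differs by $\prec N^{1/2}/r$ from
\[
Z^G=\sum_if(x,\gamma_i)\,\mathfrak h(g_i^G/r).
\]

The ordered GOE/GUE eigenvalues have a density $\exp(-\mathcal H)$ on a convex set, with $\mathcal H$ strictly convex and
\[
\langle v,\mathcal H''v\rangle\ge\beta\sum_i\frac{(v_{i+1}-v_i)^2}{(\lambda_{i+1}^G-\lambda_i^G)^2}.
\]
The Brascamp--Lieb inequality \cite{BrL}, $\operatorname{Var}F\le\E\langle\nabla F,(\mathcal H'')^{-1}\nabla F\rangle$, therefore yields
\[
\operatorname{Var}Z^G\lesssim\E\sum_i\big(g_i^G/r\big)^2\,\mathfrak h'(g_i^G/r)^2\lesssim N .
\]

To compute $\E Z^G$, replace $\gamma_i$ by $\lambda_i^G$ and extend the sum from neighbours to all pairs $i<j$. Up to a negligible error, each added pair comes from a triple in an interval of length $N^{\xi-1}r$. By \eqref{eq:R2}, the cost is $O(N^{1+4\xi}r^{d+1})$, and
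\[
\E Z^G=Nr^d\,\frac{\beta\pi^2}{6}\int f(x,E)\rho(E)^{d+1}\dif E\int_0^\infty u^{d-1}\mathfrak h(u)\dif u+O(N^{1+4\xi}r^{d+1}).
\]
Multiplying $J$ on the left by an orthogonal matrix preserves its law and $J^{\mathsf T}J$. Hence
\[
|S^{d-1}|\int_0^\infty u^{d-1}\mathfrak h(u)\dif u=\E\Big[\Phi(J^{\mathsf T}J)\int_{\R^d}\chi\big(\tfrac12|J^{-1}v|\big)\dif v\Big]=2^d\,\E\big[|\det J|\Phi(J^{\mathsf T}J)\big].
\]
Since $2^d/|S^{d-1}|=2/\pi$ for $d=2,3$, the main term is $Nr^d\mathfrak m(x)$. As $\gamma\le1/20$, all errors other than $O(\Upsilon)$ are smaller than $Nr^d\omega$.
\end{proof}

\subsection{Conclusion}\label{sec:transfer}
We claim that $\widetilde Z$ and $\Upsilon$ are smooth, and that their derivatives on $\{Q\le2\}$ are $O(r^{-C})$ with an absolute constant $C$. The role of $\Theta_i$ here is the same as that of the cutoffs in \cite{TV}. Indeed, $\Theta_i$ vanishes near $X$ unless each of $\lambda_{i-1},\dots,\lambda_{i+2}$ is at distance at least $\eta/(2N)$ from the rest of the spectrum.

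For such a $\lambda_j$, apply Lemma~\ref{lem:schur} with $E_0=\lambda_j$, $I=\{j\}$ and $\eta/2$ in place of $\omega$. For $\|Y\|_\infty\le\eta^4$, Rouch\'e's theorem gives a unique root $e(Y)$ of $\mathcal S(Y-e)=0$ in $|e|<2\eta^4$, which is holomorphic in $Y$. The eigenvector $\Psi(Y-e(Y))$ is $o(1)$-close in $\ell^1$ to a coordinate vector. So the rescaled eigenvalue displacements and the entries of $J_i$ extend to holomorphic functions of the perturbation which are $O(N^\xi)$, and Cauchy's estimate bounds their derivatives. The sum over $l\ne j$ in $\Theta_i$ equals $\varphi_\eta(Y-e(Y))-1$, which is controlled by Lemma~\ref{lem:phi}. Finally, $\|J_i^{-1}\|\le\omega^{-2}$ on the support of $\Pi_i$. This proves the claim.

Now apply Proposition~\ref{prop:comp}(i) to $X^x$, $X'$ and
\[
F=\big(1-\vartheta(Q-1)\big)\bigg[\frac{\Upsilon}{Nr^d}+\Big(r^2+\Big(\frac{\widetilde Z}{Nr^d}-\mathfrak m(x)\Big)^2\Big)^{1/2}\bigg].
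\]
Its derivatives are $O(r^{-C_0})$ everywhere, with $C_0$ absolute. Fix $\gamma$ so small that $r^{-C_0}N^{-2/5}\le r$. By Lemma~\ref{lem:model}, $\E F(X^x)\lesssim N^{6\xi}\omega$. On $\Xi$ the first factor of $F(X^x)$ equals one, so Lemma~\ref{lem:linear} gives
\[
\E\Big[\mathbf 1_\Xi\Big|\frac{Z(x)}{Nr^d}-\mathfrak m(x)\Big|\Big]\lesssim N^{7\xi}\omega\le N^{-\gamma/200}.
\]
This proves Proposition~\ref{prop:local}.\qed

\appendix

\section{Proofs of auxiliary lemmas}

\subsection{Proof of Lemma~\ref{lem:cluster}}\label{app:cluster}
Put $\omega=N^{-\kappa}$ and $z=E_0+\ii\omega/N$, and suppose that more than $k_0$ eigenvalues lie within $\omega/N$ of $E_0$. Then $\Im\Tr G(z)\ge N/(2\omega)$, so $|G_{aa}(z)|\ge1/(2\omega)$ for some $a$. By interlacing, the minor without row and column $a$ has $k_0$ eigenvalues in the same interval. Choose corresponding orthonormal eigenvectors $v_1,\dots,v_{k_0}$ as functions of the minor. Let $w$ be the $a$-th column of $\sqrt NH$ without its diagonal entry. Schur's formula gives
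\[
2\omega\ge|G_{aa}(z)|^{-1}\ge\frac1{2\omega}\sum_{l\le k_0}|\langle v_l,w\rangle|^2 .
\]
So the vector $(\langle v_l,w\rangle)_l\in\R^{\beta k_0}$ has norm at most $2\omega$. Condition on the minor. By \eqref{eq:locallaw} we may assume that all coordinates of the $v_l$ are at most $N^{-1/3}$ in modulus. The entries of $w$ are independent, with covariance $\beta^{-1}$ and bounded third moments. Hence the characteristic function of our vector is bounded by $\exp(-|s|^2/8)$ for $|s|\le1/\omega$. Esseen's inequality \cite{Ess} bounds the probability by $O(\omega^{\beta k_0})$. It remains to sum over $a$ and take $k_0>(D+1)/\kappa$.\qed

\subsection{Proofs of Lemmas~\ref{lem:zeros} and~\ref{lem:tube}}\label{app:complex}
The facts on positive currents used here can be found in \cite[Chapter~III]{Dem}.

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
The zeros in $\Omega$ form a compact analytic set, so there are finitely many. Let $\|\cdot\|$ be the given norm and $g(y)=(2t+4)\log\|y\|-t-1$. Then $g<\log|F|$ near $\partial\Omega$, and $g>\log|F|$ near $\partial(2\Omega)$. Define $v=\log|F|$ on $\Omega$, $v=\max\{\log|F|,g\}$ on $2\Omega\setminus\Omega$, and $v=g$ elsewhere. This function is plurisubharmonic on $\C^n$ and locally bounded outside a finite set, so $(\dif\dif^cv)^n$ is a well defined positive measure. Normalize it so that $\log|y|$ produces a unit mass. Since $v=(2t+4)\log|y|+O(1)$ at infinity, the total mass is $(2t+4)^n$. Near a zero $y_*\in\Omega$ we have $v\le\log|y-y_*|+O(1)$. By Demailly's comparison theorem, the mass at $y_*$ is at least one.
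\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
If $\tau<\Delta$, replacing $\tau$ by $\Delta$ moves each point by $O(\Delta)$ and decreases the asserted bound. So we may assume $\Delta\lesssim\tau$. The $2\Delta$-neighbourhood of the set of all points $z_0+z+\ii\tau z'$ lies in a product of $M$ rectangles of area $O(\tau)$. By Wirtinger's theorem, the $2(M-n)$-dimensional volume of $\mathcal Z$ in this product is the sum of the volumes of its projections to the coordinate $(M-n)$-planes, counted with multiplicity. Almost every multiplicity is at most $\deg\mathcal Z$, so this volume is $O(\tau^{M-n})$.

By Lelong's inequality, a ball of radius $\Delta/2$ centered on $\mathcal Z$ contains a part of $\mathcal Z$ of volume $\gtrsim\Delta^{2(M-n)}$. Hence the relevant part of the tube is covered by $O((\tau/\Delta^2)^{M-n})$ balls of radius $2\Delta$. The preimage of each ball in the variables $(z,z')$ has measure $O((\Delta^2/\tau)^M)$.
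\end{proof}

\end{document}
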